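\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}

\title[A short proof of $L^2$-stability for DNLS]
{A Short Proof of the $L^2$-Orbital Stability of the Derivative Nonlinear Schr\"odinger Soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang, Fan and Liu proved that the 1-soliton of the derivative nonlinear Schr\"odinger equation is orbitally stable in $L^2(\R)$, by passing to small solutions and back with the B\"acklund transformation. We give a short, elementary proof of their theorem, including the linear stability bound. We show that if a potential $q$ has a Kaup--Newell eigenvalue $z$, then its squared distance to the soliton orbit is at most a multiple of $\|q\|_{L^2}^2-8\arg z$. This quantity is conserved, and it vanishes to second order at the soliton.
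\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the stability of solitons under square-integrable perturbations for the derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{DNLS}
iq_t+q_{xx}+i(|q|^2q)_x=0,\qquad (t,x)\in\R\times\R .
\end{equation}
The equation models Alfv\'en waves in a magnetized plasma \cite{Mj}, and Kaup and Newell \cite{KN} showed that it is completely integrable.

\medskip
\noindent{\bf Global existence and main result.}
The mass $\|q\|_2^2$ is invariant under both the flow and the scaling of \eqref{DNLS}. Large data are globally well-posed in $H^{1/2}(\R)$ by \cite{BP}, and in the critical space $L^2(\R)$ by the following result of Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an.

\begin{Proposition}[{\cite[Theorem 1.1]{HGKNV}}]\label{gwp}
Schwartz initial data give unique global Schwartz solutions of \eqref{DNLS}, and the map $(t,q(0))\mapsto q(t)$ extends to a jointly continuous map $\R\times L^2(\R)\to L^2(\R)$.
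\end{Proposition}

As in \cite{YFL}, the unique global solution with data in $L^2(\R)$ means the one given by this extension.

For a complex number $z$ with $z^2=\xi+i\eta$ and $\eta\neq0$, the 1-soliton is
\begin{equation}\label{sol}
\begin{gathered}
\psi^z(t,x)=e^{4i|z|^4t}\psi^z_0(x+4\xi t),\\
\psi^z_0=-4\eta\, e^{-2i\xi x}\frac{D}{\bar D^2},\qquad D(x)=ze^{-2\eta x}+\bar ze^{2\eta x}.
\end{gathered}
\end{equation}
Its orbit $\mathcal O_z=\{e^{ib}\psi^z(t,\cdot+y):y,b\in\R\}$ does not depend on $t$.

\begin{remark}
Formula \eqref{sol} is the result of applying the B\"acklund transformation of \cite[Section 2]{YFL} to the zero solution. Up to a constant phase, it is the bright soliton of \cite{BP} with $c=-4\xi$ and $E=4\eta^2$. In formula (1.5) of the arXiv version of \cite{YFL}, the squared quotient is misprinted as its reciprocal.
\end{remark}

We give a new proof of the theorem of Yang, Fan and Liu \cite{YFL}, in the following form.

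\begin{theorem}\label{main}
Let $\im z_0^2\neq0$. There are $\varepsilon,C>0$, depending only on $z_0$, with the following property. For every $q_0\in L^2(\R)$ with $\|q_0-\psi_0^{z_0}\|_2<\varepsilon$, there is a constant $z_1$ such that the unique global solution $q$ of \eqref{DNLS} with $q(0)=q_0$ satisfies
\begin{equation}\label{mainest}
\sup_{t\in\R}\,\inf_{y,b\in\R}\|q(t,\cdot)-e^{ib}\psi^{z_1}(t,\cdot+y)\|_2+|z_1-z_0|\le C\|q_0-\psi_0^{z_0}\|_2 .
\end{equation}
\end{theorem}

In particular, the left side is less than $C\varepsilon$, which is the bound stated in \cite[Theorem 1.1]{YFL}.

\medskip
\noindent{\bf Prior work and motivation.}
In $H^1(\R)$, the stability of \eqref{sol} is due to Guo and Wu \cite{GW} for part of the parameter range and to Colin and Ohta \cite{CO} in general. Their arguments use the energy, which is not defined on $L^2(\R)$. For the Korteweg--de Vries (KdV) equation, Merle and Vega \cite{MV} reached $L^2$ through the Miura map. For the cubic Schr\"odinger equation, Mizumachi and Pelinovsky \cite{MP} did so by removing the soliton with a B\"acklund transformation, evolving the small remainder, and putting the soliton back. This scheme was extended to the massive Thirring model in \cite{CPS} and to multisolitons in \cite{KT}.

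The proof in \cite{YFL}, which is the only earlier proof of Theorem \ref{main} that we know, follows the same scheme. It needs a Lyapunov--Schmidt reduction, estimates for the perturbed eigenfunction in exponentially weighted spaces, propagation of $H^3$ regularity through the Lax pair, and estimates for the transformation in both directions.

We use a Lyapunov function instead. If $q$ has an eigenvalue $z$ in the first quadrant, we call
\[
\mathcal E(z,q)=\|q\|_2^2-8\arg z
\]
the \emph{mass excess}. It is conserved, because the mass and the eigenvalues are. The proof is the chain
\[
\dist(q(t),\mathcal O_{z_1})^2\ \lesssim\ \mathcal E(z_1,q(t))\ =\ \mathcal E(z_1,q_0)\ \lesssim\ \|q_0-\psi_0^{z_0}\|_2^2 .
\]
The last inequality needs no estimate of the eigenfunction: the excess is smooth, nonnegative and zero at the soliton, so it is at most quadratic there. The first inequality concerns a single function of $x$, and it follows from Gronwall's inequality for one scalar Riccati equation. No second solution of \eqref{DNLS} is constructed and no transformation is inverted.

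Several ingredients are known. The facts in Section \ref{sec:pre} are classical \cite{KN}; see \cite[Section 2]{BP}. Lemma \ref{lem:mass} is the formula for the mass removed by the B\"acklund transformation of \cite{PSS}. It can be found in \cite[Section 6]{HGKV} and \cite[Section 2.2]{SWY}, and it is closely related to the trace formula for the mass in \cite{BP}. Benguria and Loss \cite{BL} used an identity of the same type for Schr\"odinger operators. The idea of proving stability by optimizing a conserved quantity under prescribed eigenvalues is taken from Killip and Vi\c{s}an \cite{KV}, who treat KdV multisolitons by concentration compactness. Proposition \ref{prop:coer} is an analogue of the eigenvalue stability estimates of Carlen, Frank and Lieb \cite{CFL}. Recently Shen, Wu and Yang \cite{SWY} proved the $H^1$-stability of the algebraic soliton, a limiting case not covered by Theorem \ref{main}. They also use the mass formula and first-order equations for the B\"acklund data, within a compactness argument.

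What we add is the quantitative inequality of Proposition \ref{prop:coer}, and its combination with the quadratic bound of Lemma \ref{lem:quad}. Apart from Proposition \ref{gwp}, the Lax pair and the conservation of mass for Schwartz solutions, everything that we use about \eqref{DNLS} is proved below.

Section \ref{sec:pre} constructs the conserved function whose zeros are the eigenvalues. Section \ref{sec:up} bounds the mass excess from above, and Section \ref{sec:low} bounds it from below. Section \ref{sec:proof} combines the two bounds.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\dist$ is the distance in $L^2(\R)$.
\item $\Omega=\{z\neq0:0<\arg z<\pi/2\}$. For $z\in\Omega$ we write $\theta=\arg z$ and $z^2=\xi+i\eta$, so that $\eta>0$.
\item $\mathcal C$ is the space of continuous functions on $\R$ with finite limits at $\pm\infty$, with the supremum norm.
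\item A prime denotes $\partial_x$. Solutions of ordinary differential equations are locally absolutely continuous, and the equations hold almost everywhere.
\item ``Smooth'' means $C^\infty$ as a map between real Banach spaces.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

The Kaup--Newell spectral problem for $\Phi=(\Phi_1,\Phi_2)^T$ is
\begin{equation}\label{lax}
\Phi'=X\Phi,\qquad X=\begin{pmatrix}-iz^2&zq\\-z\bar q&iz^2\end{pmatrix}.
\end{equation}
By \cite{KN} (see also \cite[Section 2.1]{BP}), a smooth solution of \eqref{DNLS} satisfies $X_t-T_x+[X,T]=0$, where
\[
T=\begin{pmatrix}-2iz^4+iz^2|q|^2&2z^3q-z|q|^2q+izq_x\\ -2z^3\bar q+z|q|^2\bar q+iz\bar q_x&2iz^4-iz^2|q|^2\end{pmatrix}.
\]
Problem \eqref{lax} is invariant under translations, under $(q,\Phi_1,\Phi_2)\mapsto(e^{ib}q,e^{ib}\Phi_1,\Phi_2)$, and under the reflection
\begin{equation}\label{refl}
q^\sharp(x)=\overline{q(-x)},\qquad \Phi^\sharp(x)=(\Phi_2(-x),\Phi_1(-x))^T .
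\end{equation}
The substitution $\Phi=e^{-iz^2x}m$ turns it into
\begin{equation}\label{jost}
m_1'=zq\,m_2,\qquad m_2'=2iz^2m_2-z\bar q\,m_1 .
\end{equation}

\begin{lemma}\label{lem:jost}
For $z\in\Omega$ and $q\in L^2(\R)$, system \eqref{jost} has exactly one bounded solution with $m_1(-\infty)=1$. It satisfies $m_2(\pm\infty)=0$. The map $(z,q)\mapsto m$ is smooth from $\Omega\times L^2(\R)$ to $\mathcal C^2$ and holomorphic in $z$.
\end{lemma}

\begin{proof}
Let $k_z(x)=e^{2iz^2x}\mathbf 1_{x>0}$, which is holomorphic in $z$ with values in $L^1\cap L^2$. For bounded $m_1$, the only bounded solution of the second equation is $m_2=-z\,k_z*(\bar qm_1)$, and this function lies in $H^1(\R)$. The problem is therefore equivalent to $(I+K)m_1=1$ in $\mathcal C$, where
\[
Kf(x)=z^2\int_{-\infty}^xq\cdot\big(k_z*(\bar qf)\big)\dif s .
\]
With $V=|z|^2|q|\,(|k_z|*|q|)\in L^1(\R)$ we have
\[
|Kf(x)|\le\int_{-\infty}^xV(s)\sup_{(-\infty,s]}|f|\dif s .
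\]
Iteration gives $\|K^n\|\le\|V\|_1^n/n!$, so $I+K$ is invertible on $\mathcal C$. The operator $K$ is a bounded quadratic expression in $q$ that depends holomorphically on $z$. Since operator inversion is analytic, the last assertion follows.
\end{proof}

Define $a(z,q)=m_1(+\infty)$. By Lemma \ref{lem:jost}, this function is smooth, and holomorphic in $z$. We call $z\in\Omega$ an \emph{eigenvalue} of $q$ if $a(z,q)=0$.

Applying Lemma \ref{lem:jost} to $q^\sharp$ and reflecting gives a second solution $e^{iz^2x}n$ of \eqref{lax}, with $n(+\infty)=(0,1)^T$. The Wronskian $m_1n_2-m_2n_1$ is constant because $X$ is traceless, and its limit at $+\infty$ is $a(z,q)$. At an eigenvalue the two solutions are thus proportional. Hence \eqref{lax} has a nowhere vanishing solution $\Phi$, the \emph{eigenfunction}, with
\begin{equation}\label{ends}
\lim_{x\to-\infty}\Phi_2/\Phi_1=0,\qquad \lim_{x\to+\infty}\Phi_1/\Phi_2=0 .
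\end{equation}

\begin{lemma}\label{lem:cons}
If $q$ is a solution of \eqref{DNLS} in $L^2(\R)$ and $z\in\Omega$, then $\|q(t)\|_2$ and $a(z,q(t))$ do not depend on $t$.
\end{lemma}

\begin{proof}
Both functionals are continuous on $L^2(\R)$, so by Proposition \ref{gwp} we may assume that $q$ is a Schwartz solution. The mass is then conserved. By Lemma \ref{lem:jost}, $m$ is continuously differentiable in $t$ with values in $\mathcal C^2$. The relation $X_t-T_x+[X,T]=0$ shows that $\Phi_t-T\Phi$ solves \eqref{lax} when $\Phi=e^{-iz^2x}m$. So $m_t-Tm$ is a bounded solution of \eqref{jost}. Its first component tends to $2iz^4$ at $-\infty$ and to $\partial_ta+2iz^4a$ at $+\infty$. By uniqueness this solution equals $2iz^4m$, and therefore $\partial_ta=0$.
\end{proof}

We turn to the soliton. For $z\in\Omega$, differentiating $D$ in \eqref{sol} gives
\begin{equation}\label{Did}
(\arg D)'=-\frac{4\eta^2}{|D|^2},\qquad D'=2i\xi D-2i|z|^2\bar D .
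\end{equation}
Also $\arg D(\pm\infty)=\mp\theta$ and $D(-x)=\bar D(x)$. Since $|\psi_0^z|^2=-4(\arg D)'$, it follows that
\begin{equation}\label{solmass}
\|\psi_0^z\|_2^2=8\theta,\qquad (\psi_0^z)^\sharp=\psi_0^z .
\end{equation}

\begin{lemma}\label{lem:simple}
For $z\in\Omega$, the function $a(\cdot,\psi_0^z)$ has a simple zero at $z$.
\end{lemma}

\begin{proof}
For $\zeta\in\Omega$, put $f_1=\zeta^2D/\bar D-|z|^2$ and $f_2=2i\eta\zeta e^{2i\xi x}/D$. By \eqref{Did},
\[
f_1'=-\frac{8i\eta^2\zeta^2}{\bar D^2}=\zeta\psi_0^zf_2,\qquad
f_2'=2i|z|^2\frac{\bar D}{D}f_2=2i\zeta^2f_2-\zeta\overline{\psi_0^z}f_1 .
\]
So $f$ is a bounded solution of \eqref{jost} with potential $\psi_0^z$ and spectral parameter $\zeta$. Therefore
\[
a(\zeta,\psi_0^z)=\frac{f_1(+\infty)}{f_1(-\infty)}=\frac{\bar z^2}{z^2}\cdot\frac{\zeta^2-z^2}{\zeta^2-\bar z^2}.\qedhere
\]
\end{proof}

\section{From a perturbed 1-soliton to a small mass excess}\label{sec:up}

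Let $z\in\Omega$ be an eigenvalue of $q\in L^2(\R)$, with eigenfunction $\Phi$. Set
\begin{equation}\label{dgw}
d=z|\Phi_2|^2+\bar z|\Phi_1|^2,\qquad g=-\frac{4\eta\,\Phi_1\bar\Phi_2}{d},\qquad w=q-g .
\end{equation}
We have $\re d>0$, and $\alpha=\arg d$ takes values in $[-\theta,\theta]$. By \eqref{ends}, $\alpha(\pm\infty)=\pm\theta$. The function $w$ is the B\"acklund transform of $q$ up to a unimodular factor, but we will not need this fact.

\begin{lemma}\label{lem:mass}
With this notation,
\begin{equation}\label{massid}
4\alpha'=|q|^2-|w|^2,\qquad\text{and hence}\qquad \mathcal E(z,q)=\|w\|_2^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\bar q\,\Phi_1\bar\Phi_2$. By \eqref{lax},
\[
(|\Phi_1|^2)'=2\eta|\Phi_1|^2+z\bar p+\bar zp,\qquad
(|\Phi_2|^2)'=-2\eta|\Phi_2|^2-zp-\bar z\bar p .
\]
Thus $d'=-2i\eta p-2\eta(z|\Phi_2|^2-\bar z|\Phi_1|^2)$. Dividing by $d$ and taking imaginary parts,
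\[
\alpha'=\frac12\re(\bar qg)-\frac{4\eta^2|\Phi_1\Phi_2|^2}{|d|^2}
=\frac12\re(\bar qg)-\frac14|g|^2=\frac14\big(|q|^2-|q-g|^2\big).
\]
Integrating over $[-N,N]$ and letting $N\to\infty$ gives $\|w\|_2^2=\|q\|_2^2-8\theta$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $z_0\in\Omega$. There are $\varepsilon,C>0$ such that every $q$ with $\|q-\psi_0^{z_0}\|_2<\varepsilon$ has an eigenvalue $z(q)\in\Omega$ satisfying
\[
|z(q)-z_0|\le C\|q-\psi_0^{z_0}\|_2,\qquad \mathcal E(z(q),q)\le C\|q-\psi_0^{z_0}\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:jost} and \ref{lem:simple} and the implicit function theorem, there is a smooth map $q\mapsto z(q)\in\Omega$ near $\psi_0^{z_0}$ with $a(z(q),q)=0$ and $z(\psi_0^{z_0})=z_0$. This gives the first estimate.

The function $F(q)=\|q\|_2^2-8\arg z(q)$ is smooth as well. It is nonnegative by Lemma \ref{lem:mass}, and it vanishes at $\psi_0^{z_0}$ by \eqref{solmass}. So its differential vanishes at that point. Its second differential is continuous, hence bounded on a small ball, and Taylor's formula gives the second estimate.
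\end{proof}

\section{From a small mass excess back to the 1-soliton}\label{sec:low}

The next inequality holds for every potential with an eigenvalue. It assumes neither regularity nor closeness to a soliton.

\begin{Proposition}\label{prop:coer}
If $z\in\Omega$ is an eigenvalue of $q\in L^2(\R)$, then
\[
\dist(q,\mathcal O_z)^2\le C(z)\,\mathcal E(z,q),
\]
where $C(z)$ is bounded on compact subsets of $\Omega$.
\end{Proposition}

\begin{proof}
We use the notation \eqref{dgw}. By Lemma \ref{lem:mass}, we must bound $\dist(q,\mathcal O_z)$ by a multiple of $\|w\|_2$. If $\|w\|_2^2>2\theta$, then \eqref{solmass} and \eqref{massid} give
\[
\dist(q,\mathcal O_z)\le\|q\|_2+\|\psi_0^z\|_2\le(\sqrt5+2)\|w\|_2 .
\]
So assume $\|w\|_2^2\le2\theta$. Since $\alpha(\pm\infty)=\pm\theta$, there is a point where $\alpha=0$, that is, where $|\Phi_1|=|\Phi_2|$. After a translation and a phase rotation, which change neither side of the inequality, we may assume that $\Phi_1(0)=\Phi_2(0)$.

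\smallskip
\emph{Step 1: a Riccati equation on $[0,\infty)$.}
For $x\ge0$, integrating \eqref{massid} from $0$ to $x$ gives $\alpha(x)\ge-\frac14\|w\|_2^2\ge-\theta/2$. Hence $\im(e^{i\theta/2}d)\ge0$, which means
\[
|\Phi_1|^2\sin\tfrac\theta2\le|\Phi_2|^2\sin\tfrac{3\theta}2\le3|\Phi_2|^2\sin\tfrac\theta2 .
\]
Thus $r=\Phi_1/\Phi_2$ is well defined on $[0,\infty)$, with $|r|^2\le3$ and $r(0)=1$. Define
\[
G(r)=-\frac{4\eta r}{z+\bar z|r|^2},\qquad h(r)=2\xi+8\eta\im\frac{z}{z+\bar z|r|^2}.
\]
Then $q=G(r)+w$, and \eqref{lax} gives $r'=-2iz^2r+z(q+\bar qr^2)$. Moreover,
\begin{align*}
z\big(G(r)+\overline{G(r)}\,r^2\big)
&=-4\eta r\Big(\frac{z}{z+\bar z|r|^2}+\frac{z|r|^2}{\bar z+z|r|^2}\Big)\\
&=-4\eta r\Big(1+2i\im\frac{z}{z+\bar z|r|^2}\Big).
\end{align*}
Since $-2iz^2=2\eta-2i\xi$, we obtain
\begin{equation}\label{ric}
r'=-\big(2\eta+ih(r)\big)r+z(w+\bar wr^2).
\end{equation}
As $h$ is real, this is a damped equation forced by $w$.

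\smallskip
\emph{Step 2: the unforced solution gives the soliton.}
Let $R=e^{-2\eta x-2i\xi x}D/\bar D$. Then $R(0)=1$, $|R|=e^{-2\eta x}$ and $z+\bar z|R|^2=e^{-2\eta x}\bar D$. Hence $G(R)=\psi_0^z$ and $h(R)=2\xi+8\eta^2/|D|^2$. By \eqref{Did},
\begin{equation}\label{ric0}
R'=\big(-2\eta-2i\xi+2i(\arg D)'\big)R=-\big(2\eta+ih(R)\big)R .
\end{equation}

\smallskip
\emph{Step 3: comparison.}
Since $\re(z+\bar z|r|^2)\ge\re z>0$, the functions $G$ and $h$ are smooth in $(z,r)\in\Omega\times\mathbb C$. They have a common Lipschitz constant $L$ on the disc $|r|\le2$, and $L$ is locally bounded in $z$. By \eqref{ric} and \eqref{ric0}, the difference $\rho=r-R$ satisfies $\rho(0)=0$ and
\[
\rho'=-\big(2\eta+ih(r)\big)\rho-i\big(h(r)-h(R)\big)R+z(w+\bar wr^2).
\]
Therefore, for almost every $x>0$,
\[
|\rho|'\le\big(-2\eta+Le^{-2\eta x}\big)|\rho|+4|z||w| .
\]
Gronwall's inequality gives
\[
|\rho(x)|\le4|z|e^{L/(2\eta)}\int_0^xe^{-2\eta(x-s)}|w(s)|\dif s .
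\]
Now $|q-\psi_0^z|=|w+G(r)-G(R)|\le|w|+L|\rho|$, so Young's inequality yields
\begin{equation}\label{half}
\|q-\psi_0^z\|_{L^2(0,\infty)}\le\Big(1+\frac{2|z|L}{\eta}e^{L/(2\eta)}\Big)\|w\|_{L^2(0,\infty)} .
\end{equation}

Finally, the reflection \eqref{refl} preserves \eqref{ends} and the condition $\Phi_1(0)=\Phi_2(0)$. It replaces $w$ by $w^\sharp$, and it fixes $\psi_0^z$ by \eqref{solmass}. Applying \eqref{half} to $(q^\sharp,\Phi^\sharp)$ therefore gives the same bound on $(-\infty,0)$.
\end{proof}

\section{Proof of the stability theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sol}, $\psi^{-z}=\psi^{\bar z}=-\psi^z$, and $q\mapsto-q$ is a symmetry of \eqref{DNLS}. We may therefore assume that $z_0\in\Omega$.

Take $\varepsilon$ from Lemma \ref{lem:quad} and put $z_1=z(q_0)$, so that $|z_1-z_0|\le C\|q_0-\psi_0^{z_0}\|_2$. After decreasing $\varepsilon$, we may assume that $z_1$ lies in a fixed compact subset of $\Omega$. Let $q$ be the global solution given by Proposition \ref{gwp}. By Lemma \ref{lem:cons}, for every $t\in\R$ the number $z_1$ is an eigenvalue of $q(t)$ and $\mathcal E(z_1,q(t))=\mathcal E(z_1,q_0)$. Proposition \ref{prop:coer} and Lemma \ref{lem:quad} now give
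\[
\dist(q(t),\mathcal O_{z_1})^2\le C(z_1)\,\mathcal E(z_1,q_0)\le C'\|q_0-\psi_0^{z_0}\|_2^2,
\]
where $C'$ depends only on $z_0$. This proves \eqref{mainest}.
\end{proof}

\end{document}
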